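\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Exp}{\mathrm{Exp}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\bfa}{\mathbf a}
\newcommand{\bfb}{\mathbf b}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfo}{\mathbf o}
\newcommand{\bft}{\mathbf t}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\bfz}{\mathbf z}
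\newcommand{\bfB}{\mathbf B}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\dual}{\check\omega}
\newcommand{\edge}[2]{[\![#1,#2]\!]}

\title{A short proof of negative association for Busemann functions\\
in exponential last-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In exponential last-passage percolation, Busemann increments along a down-right
path are independent if they share a direction, but need not be otherwise. Bates
and Shen showed that the dependence is negative, using the joint law of the
Busemann process and braid relations for queueing maps. We give a short proof of
their theorem that uses the law of the Busemann function in one direction only.
When one increment is raised and the dual weights are held fixed, the
perturbation travels along a single geodesic. Every other geodesic leaves that
one at most once, and planarity then determines the sign of the effect on
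differences of passage times. The argument also covers finite terminal points
and arbitrary monotone functions of the distinguished increments.
\end{abstract}

\section{Introduction}

The fluctuation exponents of planar random growth are expected to be the same
throughout the Kardar--Parisi--Zhang (KPZ) class. In several exactly solvable
models they can be derived by probabilistic arguments, because the stationary
growth profile is a random walk \cite{CG06,BCS06}. In last-passage percolation
(LPP), stationary profiles arise as Busemann functions, and the random walk
property says that Busemann increments in a fixed direction are independent.

Independence is not expected for general weights. Negative correlation would be
a useful substitute, since it still gives a diffusive upper bound on the
fluctuations of the profile \cite{AK22}. The question already arises for
exponential weights once the increments are taken in different directions. In
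that setting, Bates and Shen \cite{BS26} proved a negative association
inequality that allows any number of directions.

This paper gives a simpler proof of their inequality. We never describe the
joint law of several Busemann functions. Instead we express all the weights, and
hence all passage times, through the independent variables that the Burke
property attaches to one direction. We then differentiate with respect to one of
those variables. The sign of the derivative comes from a crossing argument for
three lattice paths.

\subsection{The corner growth model and Busemann functions}

Let $(\omega_\bfz)_{\bfz\in\Z^2}$ be independent $\Exp(1)$ random variables. An
\emph{up-right path} takes steps $\bfe_1=(1,0)$ and $\bfe_2=(0,1)$, and a
\emph{down-right path} takes steps $\bfe_1$ and $-\bfe_2$. For $\bfx\le\bfv$
coordinate-wise, put
\[
G_{\bfx,\bfv}=\max_{p}\sum_{\bfz\in p}\omega_\bfz ,
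\]
where $p$ ranges over up-right paths from $\bfx$ to $\bfv$, endpoints included.
For $\rho\in(0,1)$, let $\bxi[\rho]$ be the $\ell^1$-unit vector proportional to
$(\rho^2,(1-\rho)^2)$. If $|\bfv^N|_1\to\infty$ and
$\bfv^N/|\bfv^N|_1\to\bxi[\rho]$, then the \emph{Busemann function}
\begin{equation}\label{limit}
B^\rho_{\bfx,\bfy}=\lim_{N\to\infty}\big(G_{\bfx,\bfv^N}-G_{\bfy,\bfv^N}\big)
\end{equation}
exists almost surely, is finite, and does not depend on the sequence
$(\bfv^N)$; see \cite{FP05} and \cite[Theorem~4.2]{Sep18}. We write
$\edge{\bfa}{\bfb}$ for the unit edge oriented from $\bfa$ to $\bfb$, and call
$B^\rho_{\bfa,\bfb}$ the \emph{increment} across it.

\subsection{Main results}

We adopt the setting of \cite{BS26}. Write $\bfx\preceq\bfy$ when $x_1\le y_1$
and $x_2\ge y_2$, and in that case let
$\Rec[\bfx,\bfy]=\{\bfz\in\Z^2:\bfx\preceq\bfz\preceq\bfy\}$. Fix vertices
$(\bfx_i)_{i\in\Z}$ with $\bfx_{i-1}\preceq\bfx_i$ and
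$\bfx_{2i}-\bfx_{2i-1}\in\{\bfe_1,-\bfe_2\}$ for all $i$. Fix
$\rho,\lambda_1,\dots,\lambda_k\in(0,1)$. For each $j\in\{1,\dots,k\}$, choose
$\bfa_j\preceq\bfb_j$ lying together in one of the rectangles
$\Rec[\bfx_{2i},\bfx_{2i+1}]$, $i\in\Z$. Set
\[
B_i=B^\rho_{\bfx_{2i-1},\bfx_{2i}}\quad(1\le i\le n),
\qquad
R_j=B^{\lambda_j}_{\bfa_j,\bfb_j}\quad(1\le j\le k).
\]

\begin{theorem}[Negative association]\label{thm_main}
Let $f\colon\R^n\to[0,\infty)$ and $g\colon\R^k\to[0,\infty)$ be Borel functions
that are both coordinate-wise non-decreasing or both coordinate-wise
non-increasing. Then
\begin{equation}\label{main}
\E\big[f(B_1,\dots,B_n)\,g(R_1,\dots,R_k)\big]
\le\E\big[f(B_1,\dots,B_n)\big]\,\E\big[g(R_1,\dots,R_k)\big].
\end{equation}
In particular, if $f_1,\dots,f_n\colon\R\to[0,\infty)$ are monotone in the same
direction as $g$, then
\begin{equation}\label{product}
\E\Big[g(R_1,\dots,R_k)\prod_{i=1}^nf_i(B_i)\Big]
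\le\E\big[g(R_1,\dots,R_k)\big]\prod_{i=1}^n\E\big[f_i(B_i)\big].
\end{equation}
Both inequalities remain true if each $R_j$ is replaced by
$G_{\bfa_j,\bfv_j}-G_{\bfb_j,\bfv_j}$, for any fixed vertices
$\bfv_j\ge\bfa_j,\bfb_j$.
\end{theorem}

\begin{remark}[Comparison with the original statement]
Inequality \eqref{product} is \cite[Theorem~1.1]{BS26}. The general function $f$
and the finite terminal points are by-products of our proof. The bound on moment
generating functions, the concentration inequality and the orthant inequalities
of \cite[Corollaries~1.3--1.5]{BS26} are deduced there from \eqref{product}, and
we do not repeat those deductions.
\end{remark}

The same computation recovers the other theorem of that paper,
\cite[Theorem~1.8]{BS26}. It is not needed for Theorem~\ref{thm_main}.

\begin{theorem}[Independence]\label{thm_ind}
Fix $\rho\in(0,1)$ and vertices with $\bfb-\bfa\in\{\bfe_1,-\bfe_2\}$. Then
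$B^\rho_{\bfa,\bfb}$ is independent of the collection of all
$B^\lambda_{\bfx,\bfy}$ for which
\[
\lambda\ge\rho\ \text{ and }\ \bfx,\bfy\preceq\bfa,
\qquad\text{or}\qquad
\lambda\le\rho\ \text{ and }\ \bfx,\bfy\succeq\bfb .
\]
\end{theorem}

\subsection{Related literature}

Alevy and Krishnan \cite{AK22} proved negative correlation of two adjacent
Busemann increments for a class of non-solvable weights. For exponential
weights, the joint law across directions was found by Fan and Sepp\"al\"ainen
\cite{FS20}, and a finite-volume description was given in \cite{BEMSS26}. Shen
\cite{Shen23} showed that increments along a down-right path are independent
when their directions are suitably ordered.

The closest work is \cite{BS26}, the only previous proof of \eqref{product} that
we know. We take its overall plan: make the distinguished increment one
coordinate of a product measure, prove monotonicity in that coordinate, and
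apply the Harris inequality. In \cite{BS26} the product measure is obtained from
the multi-line representation of \cite{FS20} by permuting the lines with
queueing maps. This calls for the inversion, isometry and braid properties of
those maps, followed by separate monotonicity arguments according to the
position, orientation and direction of each increment. We use none of these
results. Our product measure comes from the one-direction Burke property, which
goes back to \cite{BCS06}, and Proposition~\ref{prop_mono} treats all cases at
once.

Our ingredients have familiar origins. The cost identity in Lemma~\ref{lem_cost}
is the computation ordinarily used to show that paths following the smaller
Busemann increment are geodesics \cite{GRS17,FS20}. A perturbation of the
boundary is known to travel along a competition interface, the LPP counterpart
of a second-class particle \cite{FP05,BCS06}, and the interface of the dual
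weights is a Busemann geodesic \cite{Pim16,Sep20}. Equation \eqref{particle}
below is a version of these two facts. Comparing increments by crossing paths is
also standard \cite{AW99}. What we add is the formula \eqref{exit} for the
response of a passage time with an arbitrary terminal point, and the observation
that this response is ordered.

\subsection{Organization of the paper}

Section~\ref{sec_prelim} recalls the Burke property and rewrites passage times
in terms of a recursion with independent inputs. Section~\ref{sec_mono} proves a
deterministic monotonicity property of that recursion. Section~\ref{sec_proofs}
deduces the two theorems.

\section{Preliminaries}\label{sec_prelim}

Fix $\rho\in(0,1)$ and a down-right path $\cY=(\bfy_i)_{i\in\Z}$. Let
$\cH=\cY+\Z_{\ge0}^2$ be the set of vertices on or above $\cY$. We write
$s^\pm=\max\{\pm s,0\}$, and omit the qualifier ``almost surely'' from
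identities in this section.

\subsection{Burke property}

Define the increments and the \emph{dual weights} by
\[
I_\bfz=B^\rho_{\bfz,\bfz+\bfe_1},\qquad
J_\bfz=B^\rho_{\bfz,\bfz+\bfe_2},\qquad
\dual_\bfz=I_{\bfz-\bfe_1}\wedge J_{\bfz-\bfe_2}.
\]
Apart from the limit \eqref{limit}, the following is the only fact about
exponential LPP used for Theorem~\ref{thm_main}.

\begin{proposition}[{Burke property, \cite[Definition~4.1 and Theorem~4.2]{Sep18}}]
\label{prop_burke}
The increments $(B^\rho_{\bfy_{i-1},\bfy_i})_{i\in\Z}$ and the dual weights
$(\dual_\bfz)_{\bfz\in\cH\setminus\cY}$ are mutually independent. Moreover,
$I_\bfz\sim\Exp(\rho)$ and $J_\bfz\sim\Exp(1-\rho)$.
\end{proposition}

We will work with the field
\begin{equation}\label{Delta}
\Delta_\bfz=I_\bfz-J_\bfz\quad\text{for }\bfz\in\cH,
\qquad
\Delta_\bfz=0\quad\text{for }\bfz\notin\cH .
\end{equation}
By \eqref{limit}, Busemann functions are additive:
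$B^\rho_{\bfx,\bfy}+B^\rho_{\bfy,\bfz}=B^\rho_{\bfx,\bfz}$. Also
$\omega_\bfz=I_\bfz\wedge J_\bfz$, because
$G_{\bfz,\bfv}=\omega_\bfz+\max\{G_{\bfz+\bfe_1,\bfv},G_{\bfz+\bfe_2,\bfv}\}$.
Additivity around a unit square gives
$I_{\bfz+\bfe_2}-J_{\bfz+\bfe_1}=I_\bfz-J_\bfz$. Two numbers are determined by
their minimum and their difference, so for $\bfz\in\cH$,
\begin{align}
I_\bfz&=\omega_\bfz+\Delta_\bfz^+,&
J_\bfz&=\omega_\bfz+\Delta_\bfz^-,\label{primal}\\
I_{\bfz+\bfe_2}&=\dual_{\bfz+\bfe_1+\bfe_2}+\Delta_\bfz^+,&
J_{\bfz+\bfe_1}&=\dual_{\bfz+\bfe_1+\bfe_2}+\Delta_\bfz^-.\label{dual}
\end{align}

\subsection{Passage times as minimal costs}

Given any real field $\Delta$ on $\Z^2$, we assign costs to steps:
\[
\bfz\to\bfz+\bfe_1\ \text{ costs }\Delta_\bfz^+,
\qquad
\bfz\to\bfz+\bfe_2\ \text{ costs }\Delta_\bfz^- .
\]
Let $C(p)$ be the total cost of an up-right path $p$. Let $F_{\bfx,\bfv}$ be the
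minimum of $C(p)$ over up-right paths from $\bfx$ to $\bfv$, and call a
minimizing path \emph{optimal}.

\begin{lemma}[Cost identity]\label{lem_cost}
For the field \eqref{Delta}, all $\bfx,\bfy\in\cH$ and all $\bfv\ge\bfx,\bfy$,
\[
G_{\bfx,\bfv}-G_{\bfy,\bfv}=B^\rho_{\bfx,\bfy}-\big(F_{\bfx,\bfv}-F_{\bfy,\bfv}\big).
\]
\end{lemma}

\begin{proof}
An up-right path $p$ from $\bfx$ to $\bfv$ stays in $\cH$. Summing
\eqref{primal} over its steps gives
$B^\rho_{\bfx,\bfv}=\sum_{\bfz\in p}\omega_\bfz-\omega_\bfv+C(p)$. Hence
$G_{\bfx,\bfv}=\omega_\bfv+B^\rho_{\bfx,\bfv}-F_{\bfx,\bfv}$. Subtract the same
identity for $\bfy$.
\end{proof}

\subsection{A recursion with independent inputs}

Define \emph{sources} by $c_\bfz=0$ for $\bfz\notin\cH$, and for $\bfz\in\cH$ by
\begin{equation}\label{sources}
c_\bfz=
\left\{\begin{array}{ll}
B^\rho_{\bfz,\bfz+\bfe_1}&\text{if }\bfz-\bfe_2\notin\cH\\[2pt]
\dual_{\bfz+\bfe_1}&\text{if }\bfz-\bfe_2\in\cH
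\end{array}\right\}
+
\left\{\begin{array}{ll}
B^\rho_{\bfz+\bfe_2,\bfz}&\text{if }\bfz-\bfe_1\notin\cH\\[2pt]
-\dual_{\bfz+\bfe_2}&\text{if }\bfz-\bfe_1\in\cH
\end{array}\right\}.
\end{equation}
The path $\cY$ is the southwest boundary of $\cH$. So the first line of each
bracket applies exactly when the corresponding edge $\edge{\bfz}{\bfz+\bfe_1}$
or $\edge{\bfz+\bfe_2}{\bfz}$ belongs to $\cY$, and the dual weights in the
second lines are at vertices of $\cH\setminus\cY$. Thus $c$ is a function of the
independent variables in Proposition~\ref{prop_burke}. Each increment
$B^\rho_{\bfy_{i-1},\bfy_i}$, horizontal or vertical, enters exactly one source,
namely the one at the lower-left endpoint of its edge, and it does so with
coefficient $+1$.

\begin{lemma}[Recursion]\label{lem_rec}
The field \eqref{Delta} satisfies
\begin{equation}\label{rec}
\Delta_\bfz=c_\bfz+\Delta^+_{\bfz-\bfe_2}-\Delta^-_{\bfz-\bfe_1}
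\qquad\text{for all }\bfz\in\Z^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $\bfz\notin\cH$, every term is zero. For $\bfz\in\cH$, the first bracket in
\eqref{sources} equals $I_\bfz-\Delta^+_{\bfz-\bfe_2}$. This is immediate if
$\bfz-\bfe_2\notin\cH$, and follows from \eqref{dual} otherwise. Likewise, the
second bracket equals $-J_\bfz+\Delta^-_{\bfz-\bfe_1}$.
\end{proof}

\section{Monotonicity for LPP with boundary}\label{sec_mono}

This section is deterministic. Fix a quadrant $Q=\bfu+\Z^2_{\ge0}$ and arbitrary
real sources $(c_\bfz)_{\bfz\in Q}$. Set $\Delta=0$ off $Q$, define $\Delta$ on
$Q$ inductively by \eqref{rec}, and let $C$ and $F$ be the resulting costs.

Fix $\bfo,\bfv\in Q$. We let $t=c_\bfo$ vary over $\R$ while the other sources
stay fixed, and denote $\frac{d}{dt}$ by a dot. The finitely many functions
$\Delta^\pm_\bfz$ and $F_{\bfz,\bfv}$, for $\bfz\in Q$ with $\bfz\le\bfv$, are
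continuous and piecewise linear in $t$, with finitely many pieces. Call $t$
\emph{regular} if they are all differentiable at $t$. Only finitely many values
are not regular.

\begin{proposition}[Monotonicity in each source]\label{prop_mono}
Let $\bfx\preceq\bfy$ be vertices of $Q$ with $\bfx,\bfy\le\bfv$. At every
regular $t$,
\begin{equation}\label{order}
1\ge\dot F_{\bfx,\bfv}\ge\dot F_{\bfy,\bfv}\ge-1 .
\end{equation}
Consequently, $F_{\bfx,\bfv}-F_{\bfy,\bfv}$ is non-decreasing and $2$-Lipschitz
in each source.
\end{proposition}

Fix a regular $t$. Let $\gamma$ be the infinite up-right path from $\bfo$ whose
step out of $\bfz$ is $\bfe_2$ if $\Delta_\bfz>0$ and $\bfe_1$ otherwise. Every
step of $\gamma$ has cost zero. An \emph{exit} of an up-right path is a step
that starts at a vertex of $\gamma$ and is not a step of $\gamma$. It is a
\emph{right exit} if the step is $\bfe_1$, and an \emph{upward exit} if the step
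is $\bfe_2$; see Figure~\ref{fig_exit}. The proposition rests on two lemmas.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.62]
\draw[gray!25] (0,0) grid (8,6);
\draw[gray!65,line width=3.5pt,->] (2,0)--(2,1)--(4,1)--(4,3)--(5,3)--(5,6.5);
\draw[red,line width=1.2pt] (0,2)--(2,2)--(2,4)--(8,4)--(8,5);
\draw[blue,dashed,line width=1.2pt] (3,0)--(3,1)--(7,1)--(7,4)--(8,4)--(8,5);
\foreach \a/\b in {2/0,0/2,3/0,8/5}{\fill (\a,\b) circle (3pt);}
\draw[thick] (4,1) circle (6pt);
\draw[thick] (5,4) circle (6pt);
\node[below] at (2,0) {$\bfo$};
\node[left] at (0,2) {$\bfx$};
\node[below] at (3,0) {$\bfy$};
\node[right] at (8,5) {$\bfv$};
\node[left] at (4.9,5.5) {$\gamma$};
\node[red,above] at (3,4) {$p$};
\node[blue,right] at (7,2.5) {$q$};
\end{tikzpicture}
\caption{The path $q$ has a right exit from $\gamma$ (lower circle) and does not
return. The path $p$ lies to the left of $q$ and has the same endpoint, so it
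must have a right exit too (upper circle).}
\label{fig_exit}
\end{figure}

\begin{lemma}[Exit formula]\label{lem_exit}
Let $p$ be an optimal path from $\bfx\in Q$ to $\bfv$. Then $p$ never returns to
$\gamma$ after an exit, so it has at most one exit, and
\begin{equation}\label{exit}
\dot F_{\bfx,\bfv}=
\begin{cases}
1&\text{if $p$ has a right exit,}\\
-1&\text{if $p$ has an upward exit,}\\
0&\text{if $p$ has no exit.}
\end{cases}
\end{equation}
\end{lemma}

\begin{lemma}[Path crossing]\label{lem_cross}
Let $p$ and $q$ be up-right paths to $\bfv$ from $\bfx$ and $\bfy$ respectively,
where $\bfx\preceq\bfy$. Suppose that they agree from their first common vertex
onward, and that neither returns to $\gamma$ after an exit. If $q$ has a right
exit, then so does $p$. If $p$ has an upward exit, then so does $q$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop_mono}, given the lemmas]
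Take optimal paths $p$ from $\bfx$ and $q$ from $\bfy$. Their portions after the
first common vertex are both optimal, so we may assume these portions agree. By
Lemma~\ref{lem_exit}, both derivatives lie in $\{-1,0,1\}$. By
Lemma~\ref{lem_cross}, $\dot F_{\bfy,\bfv}=1$ implies $\dot F_{\bfx,\bfv}=1$,
and $\dot F_{\bfx,\bfv}=-1$ implies $\dot F_{\bfy,\bfv}=-1$. This proves
\eqref{order}. Integrating in $t$ gives the last assertion, since $\bfo$ was
arbitrary.
\end{proof}

\subsection{Proof of Lemma \ref{lem_exit}}

We claim that for every $\bfz\le\bfv$,
\begin{equation}\label{particle}
\tfrac{d}{dt}\Delta_\bfz^+=\one\{\gamma\text{ steps from $\bfz$ to }\bfz+\bfe_2\},
\qquad
\tfrac{d}{dt}\Delta_\bfz^-=-\one\{\gamma\text{ steps from $\bfz$ to }\bfz+\bfe_1\},
\end{equation}
and that $\Delta_\bfz\ne0$ if $\bfz\in\gamma$. This is trivial off $Q$. Let
$\bfz\in Q$, and assume inductively that \eqref{particle} holds at
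$\bfz-\bfe_1$ and $\bfz-\bfe_2$. Differentiating \eqref{rec} gives
\[
\dot\Delta_\bfz
=\one\{\bfz=\bfo\}+\one\{\gamma\text{ enters $\bfz$ from below}\}
+\one\{\gamma\text{ enters $\bfz$ from the left}\}
=\one\{\bfz\in\gamma\}.
\]
If $\bfz\notin\gamma$, both derivatives in \eqref{particle} therefore vanish. If
$\bfz\in\gamma$, then $\dot\Delta_\bfz=1$, so $\Delta_\bfz\neq0$ because
$\Delta^+_\bfz$ is differentiable at $t$. The two derivatives are then
$\one\{\Delta_\bfz>0\}$ and $-\one\{\Delta_\bfz<0\}$, which is \eqref{particle}
by the definition of $\gamma$. The claim follows.

An exit of $p$ at $\bfz$ costs $|\Delta_\bfz|>0$, whereas following $\gamma$
costs nothing. If $p$ returned to $\gamma$ after an exit, we could lower its
cost by following $\gamma$ in between. So $p$ does not return.

By \eqref{particle}, the cost of a step of $p$ has derivative $1$ if the step is
a right exit, $-1$ if it is an upward exit, and $0$ otherwise. Hence $\dot C(p)$
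equals the right-hand side of \eqref{exit}. Finally, with $p$ held fixed,
$C(p)-F_{\bfx,\bfv}$ is a non-negative function of $c_\bfo$ that vanishes at $t$
and is differentiable there. Therefore $\dot F_{\bfx,\bfv}=\dot C(p)$. \qed

\subsection{Proof of Lemma \ref{lem_cross}}

Call $z_1+z_2$ the \emph{level} of $\bfz$. For an up-right path $r$, let $r(m)$
be the first coordinate of its vertex on level $m$, so that
$r(m+1)-r(m)\in\{0,1\}$. On the first level visited by both $p$ and $q$, we have
$p(m)\le q(m)$ because $\bfx\preceq\bfy$. The difference $q(m)-p(m)$ changes by
at most one per level, and stays zero once it is zero. Hence $p(m)\le q(m)$ on
all common levels.

Suppose $q$ has a right exit at a vertex $\bfz$ on level $m_0$. Since $q$ does
not return to $\gamma$, we have $q(m)>\gamma(m)$ for all $m>m_0$. On the level
$M$ of $\bfv$, this gives
\[
p(M)=q(M)>\gamma(M).
\]
Let $m_1$ be the larger of $m_0$ and the level of $\bfx$. If $m_1=m_0$, then
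$p(m_1)\le q(m_1)=\gamma(m_1)$. If $m_1>m_0$, then
$p(m_1)=x_1\le y_1\le z_1\le\gamma(m_1)$. In either case there is a level
$m\in[m_1,M)$ with $p(m)\le\gamma(m)$ and $p(m+1)>\gamma(m+1)$. This forces $p$
and $\gamma$ to share their vertex on level $m$, with $p$ stepping right and
$\gamma$ stepping up. So $p$ has a right exit.

The second assertion follows by reflecting all three paths across the diagonal,
which reverses $\preceq$ and interchanges the two kinds of exit. \qed

\section{Proofs of main results}\label{sec_proofs}

We use the Harris inequality in the following form \cite{Har60,EPW67}. If $X$ is
a random vector with independent coordinates, and $\varphi,\psi$ are bounded
Borel functions that are coordinate-wise monotone in opposite directions, then
$\E[\varphi(X)\psi(X)]\le\E[\varphi(X)]\,\E[\psi(X)]$.

\subsection{Proof of Theorem \ref{thm_main}}

\emph{Step 1: independent coordinates.}
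Choose $L\ge n$ so large that each pair $\bfa_j,\bfb_j$ lies in a rectangle
$\Rec[\bfx_{2i},\bfx_{2i+1}]$ with $|i|\le L$. Let $\cY$ be the down-right path
that descends vertically to $\bfx_{-2L}$, visits
$\bfx_{-2L},\dots,\bfx_{2L+1}$ in order, and then continues horizontally. From
$\bfx_{2i}$ to $\bfx_{2i+1}$, let it follow the left side and then the bottom
side of the rectangle. The region $\cH$ contains these rectangles and is
contained in a quadrant $Q$.

Write $\bfB=(B_1,\dots,B_n)$. Let $W$ consist of all the other increments of
$B^\rho$ along $\cY$, together with the dual weights on $\cH\setminus\cY$. By
Proposition~\ref{prop_burke}, $B_1,\dots,B_n,W$ are independent.

Within one of the rectangles, \eqref{dual} determines every increment of
$B^\rho$, one unit square at a time, from the increments on the left and bottom
sides and the dual weights off those sides. All of these belong to $W$. Hence
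$B^\rho_{\bfa_j,\bfb_j}=\beta_j(W)$ almost surely, for a measurable function
$\beta_j$.

\smallskip\noindent
\emph{Step 2: monotonicity.}
For $\bft\in\R^n$, let $F(\bft,W)$ denote the minimal costs of
Section~\ref{sec_mono} for the sources \eqref{sources} with $\bft$ substituted
for $\bfB$. For each $j$, fix vertices $\bfv_j^N\ge\bfa_j,\bfb_j$ tending to
infinity in direction $\bxi[\lambda_j]$, and define
\[
\Phi^N_j(\bft,W)=\beta_j(W)-\big(F_{\bfa_j,\bfv^N_j}-F_{\bfb_j,\bfv^N_j}\big)(\bft,W),
\qquad
\Phi_j=\limsup_{N\to\infty}\Phi_j^N .
\]
Lemmas~\ref{lem_cost} and~\ref{lem_rec}, together with \eqref{limit}, give
\begin{equation}\label{rep}
\Phi^N_j(\bfB,W)=G_{\bfa_j,\bfv_j^N}-G_{\bfb_j,\bfv_j^N}
\qquad\text{and}\qquad
\Phi_j(\bfB,W)=R_j\qquad\text{almost surely.}
\end{equation}
Each $t_i$ enters a single source with coefficient $+1$. By
Proposition~\ref{prop_mono}, $\Phi_j^N$ is therefore non-increasing and
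$2$-Lipschitz in each $t_i$. Since $R_j$ is finite, it follows that for almost
every $W$, the function $\Phi_j(\cdot,W)$ is finite on all of $\R^n$ and
coordinate-wise non-increasing.

\smallskip\noindent
\emph{Step 3: the Harris inequality.}
By truncation and monotone convergence, we may assume $f$ and $g$ are bounded.
Write $\Phi=(\Phi_1,\dots,\Phi_k)$. For almost every $W$, the functions
$\bft\mapsto f(\bft)$ and $\bft\mapsto g(\Phi(\bft,W))$ are monotone in opposite
directions. As $B_1,\dots,B_n,W$ are independent,
\[
\E\big[f(\bfB)\,g(\Phi(\bfB,W))\,\big|\,W\big]
\le\E\big[f(\bfB)\big]\,\E\big[g(\Phi(\bfB,W))\,\big|\,W\big].
\]
Taking expectations and using \eqref{rep} proves \eqref{main}. For
\eqref{product}, take $f(\bft)=\prod_if_i(t_i)$ and use the independence of the
$B_i$. For finite terminal points, choose $\bfv^1_j=\bfv_j$ and use $\Phi^1_j$
in place of $\Phi_j$. \qed

\subsection{Proof of Theorem \ref{thm_ind}}

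Here we need one more standard fact: the up-right path from a given vertex that
always follows the smaller of $I_\bfz$ and $J_\bfz$ almost surely has asymptotic
direction $\bxi[\rho]$. This is \cite[Theorem~2.4(i)]{FS20}, rotated by
$180^\circ$.

By additivity, it is enough to consider finitely many variables, each of the
form $B^\lambda_{\bfx,\bfa}$ with $\lambda\ge\rho$ and $\bfx\preceq\bfa$, or
$B^\lambda_{\bfb,\bfy}$ with $\lambda\le\rho$ and $\bfy\succeq\bfb$. These fit
the setting of Theorem~\ref{thm_main} with $n=1$, $\bfx_1=\bfa$, $\bfx_2=\bfb$,
and $\bfx_0,\bfx_3$ sufficiently far away. We show that each of them is almost
surely a function of $W$, which is independent of $B_1=B^\rho_{\bfa,\bfb}$. The
case $\lambda=\rho$ was settled in Step~1.

Consider $R_j=B^\lambda_{\bfx,\bfa}$ with $\lambda>\rho$. Let $\bfo$ be the
lower-left endpoint of $\edge{\bfa}{\bfb}$, so that
$\bfx\preceq\bfa\preceq\bfo$. The law of $B_1$ is equivalent to Lebesgue measure
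on a half-line $T$. By Fubini's theorem, for almost every $W$ and almost every
$t_1\in T$, the path $\gamma$ built from $(t_1,W)$ has direction $\bxi[\rho]$,
and $c_\bfo$ is regular for every terminal point $\bfv_j^N$. For large $N$, the
vertex $\bfv_j^N$ then lies strictly to the right of $\gamma$, so an optimal
path from $\bfo$ to $\bfv^N_j$ has a right exit. By \eqref{order} and
\eqref{exit},
\[
1\ge\dot F_{\bfx,\bfv_j^N}\ge\dot F_{\bfa,\bfv_j^N}\ge\dot F_{\bfo,\bfv_j^N}=1 .
\]
Thus $\partial_{t_1}\Phi_j^N(t_1,W)=0$ for all large $N$. These derivatives are
bounded by $2$ in absolute value, so bounded convergence gives
$\Phi^N_j(s,W)-\Phi_j^N(s',W)\to0$ for all $s,s'\in T$. Hence $\Phi_j(\cdot,W)$
is constant on $T$, and $R_j$ is a function of $W$ by \eqref{rep}.

For $R_j=B^\lambda_{\bfb,\bfy}$ with $\lambda<\rho$, we have
$\bfo\preceq\bfb\preceq\bfy$, and $\bfv^N_j$ eventually lies strictly to the
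left of $\gamma$. The three derivatives now all equal $-1$, and the conclusion
is the same. \qed

\end{document}
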